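\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\NAlg}{\mathbf{NAlg}}
\newcommand{\Bet}{B_{\textup{\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

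\title{Extended powers of cellular motivic spectra\\ are cellular in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over any field the motivic extended powers of a cellular spectrum are cellular, without inverting any prime. It follows that the cellular cover of a normed spectrum is normed. The proof shows that unordered configuration spaces and symmetric powers of affine spaces have finite cellular stable homotopy types. We also determine all connected noetherian schemes over which the $n$-th extended power preserves cellular spectra. For $n\geq 2$, the spectrum of the integers is not among them.
\end{abstract}

\section{Introduction}

Let $S$ be a noetherian scheme. A motivic spectrum over $S$ is \emph{cellular} if it can be built from the spheres $S^{u,w}$, $u,w\in\Z$, by colimits \cite{DI}. Between such spectra, bigraded homotopy groups detect equivalences. Every motivic spectrum $E$ has a cellular cover, which is a cellular spectrum mapping to $E$ by an isomorphism on these groups.

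Motivic power operations come from the \emph{normed spectra} of Bachmann and Hoyois \cite{BH}. The free normed spectrum on $E$ is a sum
\begin{equation}\label{nsym}
\NSym(E)\simeq\bigoplus_{n\geq 0}D_n(E)
\end{equation}
of motivic extended powers \cite{BH,BEH}. For example, $D_n(\one)$ is the suspension spectrum of the geometric classifying space $\Bet\Sigma_n$ of the symmetric group.

In order to study normed spectra through their homotopy groups, one needs to know whether $D_n$ preserves cellular spectra. This is not formal. Ordinary homotopy orbits only involve the trivial $\Sigma_n$-torsor, whereas $D_n$ involves all torsors over all smooth $S$-schemes. We give a complete answer.

\begin{thm}\label{main}
Let $S$ be a connected noetherian scheme and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item The functor $D_n\colon\SH(S)\to\SH(S)$ preserves cellular spectra.
\item The spectrum $\Sigma^\infty_+\Bet\Sigma_n$ is cellular.
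\item Every prime $p\leq n$ is either invertible or nilpotent on $S$.
\end{enumerate}
\end{thm}

The closest earlier results known to us concern motives and Grothendieck rings. Totaro showed that the motive of $B\Sigma_n$ over $\mathbb{C}$ is mixed Tate \cite{Totaro}, and Ekedahl showed that its class in the Grothendieck ring of stacks is $1$ \cite{Ekedahl}. For motives one can use Thom isomorphisms and transfers from Sylow subgroups. Our argument takes place in $\SH(S)$ and proves cellularity without either of them.

Over a field, the third condition holds for all $n$. This has the following consequence.

\begin{thm}\label{normed}
Let $S$ be a noetherian scheme over a field. The free normed spectrum on a cellular spectrum is cellular, and colimits of cellular normed spectra are cellular. For every normed spectrum $A$, the cellular cover $A^{\mathrm{cell}}\to A$ refines to a map of normed spectra, which is terminal among the maps from cellular normed spectra to $A$.
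\end{thm}

The geometric input is a finiteness statement. Call a spectrum \emph{finite cellular} if it lies in the thick subcategory generated by the spheres. Let $C_n(\A^m)$ be the configuration space of $n$ distinct unordered points of $\A^m$.

\begin{thm}\label{finite}
Let $k$ be any field and let $m,n\geq1$. Then $\Sigma^\infty_+C_n(\A^m_k)$ is finite cellular. So is $\pi_!\one$, where $\pi$ is the structure morphism of $\Sym^n\A^m_k$ or of $\Sym^n\P^m_k$.
\end{thm}

Voevodsky computed the motives of symmetric powers of Tate spheres in characteristic zero \cite{Voevodsky}. The related Eilenberg--Mac Lane spaces were recently treated at the characteristic by Bachmann and Hopkins \cite{BHop}. We do not use these results. Theorem~\ref{finite} shows in particular that the spectra in question are dualizable without inverting the characteristic. We do not settle the much harder question whether all compact objects of $\SH(k)$ are dualizable.

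The proof combines two known ideas. The first is to project away one coordinate and to record the points in each fibre by a monic polynomial. This is Totaro's argument in \cite[Lemma 4.4]{Goettsche}. The second is the inclusion--exclusion over coloured configuration spaces of Vakil and Wood \cite{VW}. Both were used in the Grothendieck ring of varieties. To use them in $\SH$ we carry Thom twists through the induction. In characteristic $p$ the usual parametrizations of the strata are inseparable. We correct this by attaching a power of Frobenius to each colour, chosen so that all parametrizations are bijective on points with values in arbitrary fields.

\paragraph{Notations and conventions}
An $S$-variety is a separated $S$-scheme of finite type. We use the six operations on $\SH$ as in \cite{CD} and \cite[Appendix C]{Hoyois}. For a virtual vector bundle $v$ we write $\Sigma^v$ for the Thom twist, and we omit pullbacks of bundles from the notation. Weil restriction is denoted by $\Res$. The facts that we need about norms are stated in Appendix~\ref{app}.

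\section{Homotopy types with compact support}

In this section we give a criterion for decomposing a stable homotopy type which can be checked on points. For an $S$-variety $\pi\colon X\to S$ and a virtual vector bundle $v$ on $X$, put
\[
h_c(X,v):=\pi_!\Sigma^v\one_X\in\SH(S).
\]
This construction commutes with base change in $S$ and sends products to tensor products. For $Z\subset X$ closed there is a cofibre sequence
\[
h_c(X\setminus Z,v)\to h_c(X,v)\to h_c(Z,v).
\]
If $\pi$ is smooth with tangent bundle $T_\pi$, then
\begin{equation}\label{purity}
\pi_\sharp\Sigma^v\one_X\simeq h_c(X,v+T_\pi).
\end{equation}
If $V\to X$ is a vector bundle over any $S$-variety, then
\begin{equation}\label{bundle}
h_c(V,v)\simeq h_c(X,v-V).
\end{equation}

\begin{lemma}\label{bij}
Let $f\colon Y\to X$ be a proper morphism of $S$-varieties which is bijective on $F$-points for every field $F$. Then $h_c(X,v)\simeq h_c(Y,v)$.
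\end{lemma}
\begin{proof}
We show that $\mathrm{id}\to f_*f^*$ is an equivalence. By proper base change, localization and noetherian induction, we may assume that $X$ is integral and replace it by a nonempty open subscheme. The generic point lifts to $Y$, so we may assume that $f$ has a section $s$. It is a closed immersion, and it is surjective because $f$ is injective on field-valued points. Hence $s_*s^*\simeq\mathrm{id}$ by localization, and $f_*f^*\simeq f_*s_*s^*f^*\simeq\mathrm{id}$.
\end{proof}

A \emph{test ring} is a valuation ring over $S$ with algebraically closed fraction field. Algebraically closed fields are included. For a point $x$ with values in a test ring, $x_\eta$ and $x_s$ denote its generic and special points.

\begin{lemma}\label{strat}
Let $Y_\alpha\to X$ be finitely many morphisms of $S$-varieties, and let $r_\alpha$ be integers. Assume the following.
\begin{enumerate}
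\item[(a)] For every separably closed field $F$, the map $\coprod_\alpha Y_\alpha(F)\to X(F)$ is bijective. We write $r(x)=r_\alpha$ if $x$ comes from $Y_\alpha$.
\item[(b)] For every test ring $R$ and $x\in X(R)$ we have $r(x_s)\leq r(x_\eta)$. If equality holds, then $x$ lifts to some $Y_\alpha(R)$.
\end{enumerate}
Then $h_c(X,v)$ has a finite filtration whose graded pieces are the $h_c(Y_\alpha,v)$. In particular, if all but one of these spectra, including $h_c(X,v)$, are finite cellular, then so is the remaining one.
\end{lemma}
\begin{proof}
By Galois descent, (a) holds for all fields. We may assume that the $Y_\alpha$ are reduced. The set $\{r\leq j\}\subset X$ is constructible by Chevalley's theorem and stable under specialization by (b). It is therefore closed. Give $X_j=\{r=j\}$ the reduced structure. The morphism $\coprod_{r_\alpha=j}Y_\alpha\to X_j$ is bijective on field-valued points. It satisfies the valuative criterion of properness by (b), since the generic point of a lift is unique by (a). Now apply Lemma~\ref{bij} and localization.
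\end{proof}

\section{Coloured configuration spaces}\label{conf}

The goal of this section is Proposition~\ref{key}. We fix $n$. Here and in the next section, $S$ is either $\Spec\Z[1/n!]$ or $\Spec\F_p$.

An \emph{exponent} is the number $1$ in the first case, and any power of $p$ in the second. For $1\leq\mu\leq n$, let $[\mu]$ be the largest exponent dividing $\mu$. If $q$ is an exponent and $x$ is a vector, then $x^q$ is formed coordinatewise.

\begin{lemma}\label{root}
Let $F$ be a separably closed field over $S$, and let $z\in\bar F$ be a root of multiplicity $\mu\leq n$ of a polynomial over $F$. Then $z^{[\mu]}\in F$.
\end{lemma}
\begin{proof}
The minimal polynomial of $z$ is $(t-z)^e=t^e-z^e$, where $e$ is a power of the characteristic exponent of $F$. Hence $e$ divides $\mu$. In both cases this implies that $e$ divides $[\mu]$.
\end{proof}

The smooth scheme $C_d(\A^m)$ classifies closed subschemes of $\A^m$ which are finite \'etale of degree $d$ over the base.

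\begin{definition}
A \emph{colouring} $\lambda$ consists of a finite set $I$ of colours, integers $n_i\geq1$ with $\sum_{i\in I} n_i\leq n$, and exponents $q_i$. Let $q$ be an exponent divisible by all $q_i$. We define
\[
C^m_\lambda\subset\prod_{i\in I}C_{n_i}(\A^m)
\]
to be the open subscheme of those $(Z_i)$ for which the images of the $Z_i$ under $x\mapsto x^{q/q_i}$ are pairwise disjoint. We also write $Z_i\to C^m_\lambda$ for the universal finite \'etale covers. The vector bundle $\rho_i:=\Res_{Z_i/C^m_\lambda}\A^1$ has rank $n_i$. A \emph{permutation twist} is a virtual bundle $\sum_ia_i\rho_i$ with $a_i\in\Z$.
\end{definition}

We use the following description of points throughout. A test ring $R$ is strictly henselian, and $z\mapsto z^q$ is bijective on it for every exponent $q$. Thus an $R$-point of $C^m_\lambda$ is a family of subsets $A_i\subset R^m$ with $|A_i|=n_i$, such that all $\sum n_i$ points are distinct modulo the maximal ideal. The subscheme $Z_i$ consists of the sections $x^{q_i}$ with $x\in A_i$. If $F$ is separably closed, then an $\bar F$-point is defined over $F$ if and only if
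\begin{equation}\label{rational}
x^{q_i}\in F^m\qquad\text{for all $i\in I$ and all $x\in A_i$.}
\end{equation}

\begin{proposition}\label{key}
For every $m\geq0$, every colouring $\lambda$ and every permutation twist $v$, the spectrum $h_c(C^m_\lambda,v)$ is finite cellular.
\end{proposition}

The proof is by induction on $m$. We first introduce the spaces which will parametrize the strata of $C^{m+1}_\lambda$.

\begin{construction}
A \emph{polynomial datum} $\delta$ for $\lambda$ consists of finite sets $J_i$ for $i\in I$, together with an integer $d_j\geq1$ and an exponent $w_j$ for each $j\in J_i$. We require that its size
\[
N:=\sum_{i\in I}\sum_{j\in J_i}n_id_j
\]
is at most $n$. Let $P_{\lambda,\delta}\to C^m_\lambda$ classify the choice, for all $i$ and all $j\in J_i$, of a monic polynomial $f_j$ of degree $d_j$ with coefficients in $\mathcal O(Z_i)$. It is the total space of $\bigoplus_{i}\bigoplus_{j\in J_i}\rho_i^{\oplus d_j}$.

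Over a test ring, a point consists of the sets $A_i$ and monic polynomials $f_{j,x}$ for $x\in A_i$ and $j\in J_i$. A \emph{zero} of this point is a pair $(x,y)$ with $x\in A_i$ and $f_{j,x}(y^{w_j})=0$ for some $j\in J_i$. There are at most $N$ zeros. Let
\[
P^\circ_{\lambda,\delta}\subset P_{\lambda,\delta}
\]
be the open subscheme whose geometric points have exactly $N$ zeros. It is the locus where each $f_j$ is separable and, for each $i$, the polynomials $f_j(t^{w_j})$ with $j\in J_i$ are pairwise coprime.
\end{construction}

\begin{lemma}\label{line}
Assume Proposition~\ref{key} for a given $m$. Then $h_c(P^\circ_{\lambda,\delta},v)$ is finite cellular for all $\lambda$ and $\delta$ and every permutation twist $v$ on $C^m_\lambda$.
\end{lemma}
\begin{proof}
We use induction on $N$. By \eqref{bundle} and the assumption, $h_c(P_{\lambda,\delta},v)$ is finite cellular. We apply Lemma~\ref{strat} to $P_{\lambda,\delta}$, with $r$ the number of zeros.

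\medskip
\noindent{\bf Step 1: the strata.}
Consider a geometric point. To a zero $(x,y)$ with $x\in A_i$ we attach the nonzero vector $\mu\in\N^{J_i}$, where $\mu_j$ is the multiplicity of $y^{w_j}$ as a root of $f_{j,x}$. To $x\in A_i$ we attach the function $\nu$, where $\nu(\mu)$ is the number of zeros $(x,y)$ with vector $\mu$. The \emph{type} of the geometric point records, for each pair $(i,\nu)$, how many $x\in A_i$ have the function $\nu$. There are finitely many types.

A type determines a colouring $\lambda'$. Its colours are the pairs $(i,\nu)$ which occur, with the recorded cardinalities, and the exponent of $(i,\nu)$ is $q_i$. It also determines a polynomial datum $\delta'$ for $\lambda'$:
\begin{equation}\label{weights}
J_{(i,\nu)}=\{\mu\mid\nu(\mu)>0\},\qquad d_\mu=\nu(\mu),\qquad
w_\mu=\min\{w_j[\mu_j]\mid\mu_j>0\}.
\end{equation}
The size of $\delta'$ is the number of zeros.

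We define a morphism $P^\circ_{\lambda',\delta'}\to P_{\lambda,\delta}$. Given covers $Z_{(i,\nu)}$ and polynomials $g_\mu$ on them, put $Z_i=\coprod_\nu Z_{(i,\nu)}$. On the component $Z_{(i,\nu)}$ put
\[
f_j(t)=\prod_{\mu\,:\,\mu_j>0} g_\mu^{(e)}\bigl(t^{[\mu_j]}\bigr)^{\mu_j/[\mu_j]},
\qquad e=w_j[\mu_j]/w_\mu .
\]
Here $e$ is an exponent, and $g^{(e)}$ is obtained by raising the coefficients of $g$ to the $e$-th power. If $g_{\mu,x}=\prod_y(t-y^{w_\mu})$, then the corresponding factor of $f_{j,x}$ is $\prod_y(t-y^{w_j})^{\mu_j}$. Hence the geometric points of $P^\circ_{\lambda',\delta'}$ correspond bijectively to the geometric points of the given type.

\medskip
\noindent{\bf Step 2: the conditions of Lemma~\ref{strat}.}
Suppose that a geometric point of $P_{\lambda,\delta}$ is defined over a separably closed field $F$. Then \eqref{rational} holds for $\lambda$, hence for $\lambda'$, and all $f_{j,x}$ lie in $F[t]$. Let $(x,y)$ be a zero with vector $\mu$. By Lemma~\ref{root} we have $y^{w_j[\mu_j]}\in F$ whenever $\mu_j>0$. By \eqref{weights} this gives $y^{w_\mu}\in F$. So all $g_{\mu,x}$ lie in $F[t]$, and the unique preimage is defined over $F$. This proves (a).

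Over a test ring all $f_{j,x}$ split, and the zeros of the generic point map onto those of the special point. Thus $r$ cannot increase. If it is constant, then the zeros stay distinct, and the $g_{\mu,x}$ define a point of $P^\circ_{\lambda',\delta'}$ over the test ring. This proves (b).

\medskip
\noindent{\bf Step 3: conclusion.}
The bundle $\rho_i$ pulls back to $\bigoplus_\nu\rho_{(i,\nu)}$, so $v$ pulls back to a permutation twist. There is exactly one type with $N$ zeros, and its stratum is $P^\circ_{\lambda,\delta}$. All other types have smaller size and contribute finite cellular spectra by induction. The claim follows from Lemma~\ref{strat}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $m=0$ the scheme $C^0_\lambda$ is empty or equal to $S$, and the bundles are trivial. Assume the statement for $m$. We apply Lemma~\ref{strat} to $C^{m+1}_\lambda$. Write $\A^{m+1}=\A^m\times\A^1$, and let $r$ be the cardinality of the image of $\bigcup_iA_i$ in $\A^m$.

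To a point $x$ of this image we attach the nonzero vector $c\in\N^I$, where $c_i$ is the number of points of $A_i$ over $x$. The type of a geometric point now records how many $x$ have each vector $c$. It determines a colouring $\lambda'$, whose colours are the vectors which occur, and a polynomial datum $\delta'$:
\[
q_c=\min\{q_i\mid c_i>0\},\qquad J_c=\{(c,i)\mid c_i>0\},\qquad
d_{(c,i)}=c_i,\qquad w_{(c,i)}=q_i .
\]
The size of $\delta'$ is $\sum n_i\leq n$. We define $P^\circ_{\lambda',\delta'}\to C^{m+1}_\lambda$ by
\[
Z_i=\coprod_{c\,:\,c_i>0}\{f_{(c,i)}=0\}\subset\coprod_{c\,:\,c_i>0}Z_c\times\A^1,
\]
mapped to $\A^{m+1}$ by $(z,t)\mapsto(z^{q_i/q_c},t)$. The scheme $Z_i$ is finite \'etale over the base and this map is injective on geometric fibres, so it is a closed immersion. On geometric points, $A_i$ is the set of zeros belonging to the polynomials $f_{(c,i)}$. We thus get a bijection onto the geometric points of the given type.

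Suppose that $(A_i)$ is defined over a separably closed field $F$. By \eqref{rational} and the choice of $q_c$, every $x$ with vector $c$ satisfies $x^{q_c}\in F^m$. Moreover
\[
f_{(c,i),x}=\prod_{(x,y)\in A_i}(t-y^{q_i})\in F[t].
\]
This proves (a). Over a test ring the number of projected points cannot increase under specialization. If it is constant, then they stay distinct, and the same formula defines a lift. This proves (b).

Finally, the powers $1,t,\dots,t^{c_i-1}$ form a basis of the functions on $\{f_{(c,i)}=0\}$ over $Z_c$. Therefore $\rho_i$ pulls back to $\bigoplus_c\rho_c^{\oplus c_i}$, and $v$ pulls back to a permutation twist coming from $C^m_{\lambda'}$. By Lemma~\ref{line}, every graded piece of $h_c(C^{m+1}_\lambda,v)$ is finite cellular.
\end{proof}

\section{Labels and symmetric powers}

We now allow the points of a configuration to carry labels in split tori. Let $\lambda$ be a colouring with all $q_i=1$. For integers $k_i\geq0$, let $T^m_{\lambda,k}$ be the product over $C^m_\lambda$ of the tori $\Res_{Z_i/C^m_\lambda}\G_m^{k_i}$.

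\begin{lemma}\label{labels}
For every permutation twist $v$, the spectrum $h_c(T^m_{\lambda,k},v)$ is finite cellular.
\end{lemma}
\begin{proof}
We use induction on $\sum n_ik_i$. The scheme $T^m_{\lambda,k}$ is open in $V=\bigoplus_i\rho_i^{\oplus k_i}$, and $h_c(V,v)$ is finite cellular by \eqref{bundle} and Proposition~\ref{key}. A geometric point of $V$ assigns a label in $\A^{k_i}$ to each $x\in A_i$. Let $r$ be the total number of nonzero coordinates of the labels.

Refine the colour $i$ of $x$ by the set $K\subset\{1,\dots,k_i\}$ of nonzero coordinates of its label. Each refined colouring $\lambda'$ gives a morphism $T^m_{\lambda',k'}\to V$, with $k'_{(i,K)}=|K|$, by extending labels by zero. Condition (a) of Lemma~\ref{strat} holds because the $Z_i$ split over a separably closed field. Over a test ring, $r$ cannot increase, and it is constant exactly when every coordinate is zero or a unit. This gives (b). The stratum with maximal $r$ is $T^m_{\lambda,k}$, and the others are covered by induction.
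\end{proof}

Let $Z\to C_n(\A^m)$ be the universal cover, and let $\rho$ be the associated bundle of rank $n$.

\begin{corollary}\label{thom}
Let $L$ be a finite disjoint union of split tori over $S$, and let $\pi$ be the structure morphism of $\Res_{Z/C_n(\A^m)}(L\times Z)$ over $S$. Then $\pi_\sharp\Sigma^{a\rho}\one$ is finite cellular for every $a\in\Z$.
\end{corollary}
\begin{proof}
Colour each point by the component of $L$ which contains its label. This decomposes the scheme as a disjoint union of schemes $T^m_{\lambda,k}$. On such a piece we have $\rho=\bigoplus_i\rho_i$, and the class of the tangent bundle is $\sum_i(m+k_i)\rho_i$. Now use \eqref{purity} and Lemma~\ref{labels}.
\end{proof}

\begin{proposition}\label{sym}
The spectra $h_c(\Sym^n\A^m,0)$ and $h_c(\Sym^n\P^m,0)$ are finite cellular.
\end{proposition}
\begin{proof}
For $\mu\leq n$ we claim that the diagonal $\A^m\to\Sym^\mu\A^m$ is the composite of $x\mapsto x^{[\mu]}$ and a closed immersion $\iota_\mu$. Over $\Z[1/n!]$ this is clear, since the sum of the points restricts to $\mu x$. Over $\F_p$, the functions on $\Sym^\mu\A^m$ are spanned by the orbit sums of tensors $a_1^{\otimes l_1}\otimes\dots\otimes a_s^{\otimes l_s}$, where the $a_i$ are distinct monomials. Such a sum restricts on the diagonal to
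\[
\binom{\mu}{l_1,\dots,l_s}\,a_1^{l_1}\cdots a_s^{l_s}.
\]
By Lucas's theorem the coefficient vanishes unless $[\mu]$ divides every $l_i$, and $\binom{\mu}{[\mu]}\neq0$. Hence the image of the restriction is $\F_p[x_1^{[\mu]},\dots,x_m^{[\mu]}]$, as claimed.

Pave $\P^m$ by the standard cells $\A^j$, each closed in a standard chart. The type of a geometric zero-cycle records the number $n_{j,\mu}$ of its points of multiplicity $\mu$ in $\A^j$. Given a type, let $\lambda_j$ have the colours $\mu$ with $n_{j,\mu}>0$, the cardinalities $n_{j,\mu}$ and the exponents $[\mu]$. Put $Y=\prod_jC^j_{\lambda_j}$.

Ordering the points gives a finite \'etale cover of $Y$. The maps $\iota_\mu$ immerse this cover in a product of symmetric powers of $\P^m$. The image lies in the locus of cycles with disjoint supports, where addition of cycles is \'etale. We obtain an unramified morphism $Y\to\Sym^n\P^m$. On geometric points it is a bijection onto the cycles of the given type. It is therefore a monomorphism and induces isomorphisms on residue fields. Taken over all types, these morphisms satisfy condition (a) of Lemma~\ref{strat}.

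Put $r=\sum_{j,\mu}(mn+1+j)\,n_{j,\mu}$. Under specialization, $r$ drops if two points collide or if a point moves to a smaller cell. Otherwise the cycle lifts to $Y$. This is condition (b). Each $h_c(Y,0)$ is finite cellular by Proposition~\ref{key}, which proves the claim for $\P^m$. For $\A^m$ one uses only the cell $j=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Apply base change to Proposition~\ref{sym} and to Corollary~\ref{thom} with $L=S$ and $a=0$.
\end{proof}

\section{Extended powers}

We return to a general noetherian base $S$.

\begin{proposition}\label{positive}
If every prime $p\leq n$ is invertible or nilpotent on $S$, then $D_n$ preserves cellular spectra.
\end{proposition}
\begin{proof}
By assumption, $S_{\mathrm{red}}$ maps to $\Spec\Z[1/n!]$ or to some $\Spec\F_p$. Pullback to $S_{\mathrm{red}}$ is an equivalence on $\SH$ which preserves the spheres. So Corollary~\ref{thom} holds over $S$ by base change.

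Let $\mathcal C$ be the class of spectra $E$ for which $D_n(E)$ is cellular. It is closed under sifted colimits, because $D_n$ preserves them. For $a\geq0$, let $\mathcal G_a$ be the class of spectra $\Sigma^{-2a,-a}\Sigma^\infty_+L$, where $L$ is a finite disjoint union of split tori. The norm of such a spectrum along $Z\to C_n(\A^m)$ is
\[
\Sigma^{-a\rho}\,\Sigma^\infty_+\Res_{Z/C_n(\A^m)}(L\times Z).
\]
Corollary~\ref{thom} and Lemma~\ref{model} therefore give $\mathcal G_a\subset\mathcal C$.

The class $\mathcal G_a$ is closed under finite sums. So its closure $\mathcal C_a\subset\mathcal C$ under sifted colimits is closed under finite sums, and hence under all colimits and retracts. It contains $S^{u,w}$ whenever $w\geq-a$ and $u-w\geq-a$. A spectrum obtained from spheres by finitely many cofibres thus lies in $\mathcal C_a$ for large $a$. Every cellular spectrum is a filtered colimit of such spectra, and so lies in $\mathcal C$.
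\end{proof}

\begin{proof}[Proof of Theorem~\ref{normed}]
The first assertion follows from \eqref{nsym} and Proposition~\ref{positive}.

Write $U\colon\NAlg(\SH(S))\to\SH(S)$ for the forgetful functor and $G$ for its left adjoint. Every normed spectrum $A$ is naturally the geometric realization of its bar resolution $G(UG)^\bullet UA$. For a diagram of cellular normed spectra $A_i$, this gives
\[
U\colim_iA_i\simeq\bigl|\,UG\bigl(\colim_i\,(UG)^\bullet UA_i\bigr)\bigr|,
\]
which is cellular.

The same resolution shows that the cellular normed spectra are generated under colimits by the $G(S^{u,w})$. Their inclusion therefore has a right adjoint $A\mapsto A'$. For cellular $E$ we get
\[
\mathrm{Map}(E,UA')\simeq\mathrm{Map}(GE,A')\simeq\mathrm{Map}(GE,A)\simeq\mathrm{Map}(E,UA).
\]
Hence $UA'\to UA$ is the cellular cover.
\end{proof}

\section{Mixed characteristic}

In this section we show that the condition on the primes is necessary. The obstruction comes from the weight filtration of a Tate motive.

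Let $\mathcal D$ be a stable presentably symmetric monoidal $\infty$-category with compact unit and a chosen invertible object $\one(1)$. Assume that the mapping spectra satisfy
\begin{equation}\label{tate}
\mathrm{map}(\one,\one)\simeq\F_p,\qquad\mathrm{map}(\one,\one(b))\simeq0\quad\text{for }b<0.
\end{equation}
Let $\mathcal T$, $\mathcal T_{\geq w}$ and $\mathcal T_{<w}$ be the localizing subcategories generated by the $\one(b)$ with $b$ arbitrary, $b\geq w$ and $b<w$, respectively.

\begin{lemma}\label{weight}
Let $\Phi\colon\mathcal D\to\mathcal D'$ be a symmetric monoidal functor between two such categories which preserves colimits and $\one(1)$. If $M\in\mathcal T$ and $\Phi(M)\simeq0$, then $M\in\mathcal T_{\geq w}$ for all $w$.
\end{lemma}
\begin{proof}
By \eqref{tate} and compactness there are no nonzero maps from $\mathcal T_{\geq w}$ to $\mathcal T_{<w}$. Hence every $M\in\mathcal T$ sits in a unique cofibre sequence $M_{\geq w}\to M\to M_{<w}$ with outer terms in these subcategories. This sequence commutes with colimits in $M$ and with $\Phi$. Checking on generators, we see that $M\simeq\colim_{w\to-\infty}M_{\geq w}$, and that $\gr_wM=M_{\geq w}/M_{\geq w+1}$ lies in the localizing subcategory generated by $\one(w)$.

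By \eqref{tate}, $\gr_wM$ is a sum of shifts of $\one(w)$, so it vanishes if its image under $\Phi$ does. Thus all $\gr_wM$ vanish, and $M\simeq M_{\geq w}$ for every $w$.
\end{proof}

\begin{proposition}\label{negative}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$, with $p\leq n$. Then $\Sigma^\infty_+\Bet\Sigma_n$ is not cellular over $V$.
\end{proposition}
\begin{proof}
Let $K$ and $\kappa$ be algebraic closures of the fraction field and the residue field. Let $H$ be Spitzweck's mod $p$ motivic cohomology spectrum over $V$ \cite{Spitzweck}. It is a commutative algebra, it represents Bloch--Levine motivic cohomology, and it pulls back to Voevodsky's spectrum over fields. In particular, the category $\mathcal D$ of $H$-modules satisfies \eqref{tate}. So do $\DM(K,\F_p)$ and $\DM(\kappa,\F_p)$. Base change, followed by the canonical left adjoint from modules to motives \cite{RO}, gives functors $\Phi_K$ and $\Phi_\kappa$ as in Lemma~\ref{weight}.

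Let $M\in\mathcal D$ be the fibre of $H\otimes\Sigma^\infty_+\Bet\Sigma_n\to H$. If the proposition fails, then $M\in\mathcal T$.

Let $\Gamma\subset\Sigma_n$ be a Sylow $p$-subgroup. Over $\kappa$ the space $\Bet\Gamma$ is $\A^1$-contractible \cite[\S4, Proposition 3.3]{MV}. The quotients of the ordered configuration spaces by $\Gamma$ are finite \'etale over the $C_n(\A^m)$, of degree prime to $p$. Their transfers are compatible as $m$ grows, and exhibit the mod $p$ motive of $\Bet\Sigma_n$ as a retract of that of $\Bet\Gamma$. Hence $\Phi_\kappa(M)\simeq0$.

By Lemma~\ref{weight} we have $M\in\mathcal T_{\geq p}$. So $\Phi_K(M)$ has no nonzero map to $\F_p(p-1)[2p-2]$, and the class $c_{p-1}(\rho)$ vanishes modulo $p$ over $K$. However, on the subgroup $\mu_p\subset\Sigma_n$ generated by a $p$-cycle, $\rho$ is the regular representation plus a trivial one. There the class restricts to $(p-1)!\,x^{p-1}$, which is nonzero in $\mathrm{CH}^*(B\mu_p)/p=\F_p[x]$. This is a contradiction.
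\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{positive} shows that (3) implies (1). Evaluating at $\one$ shows that (1) implies (2).

Suppose that a prime $p\leq n$ is neither invertible nor nilpotent on $S$. Since $S$ is connected, the closed subset $\{p=0\}$ is not open. So one of its points is a specialization of a point of characteristic zero. As $S$ is noetherian, there is a morphism $\Spec V\to S$ with $V$ as in Proposition~\ref{negative}. By Lemma~\ref{model}, the spectrum $\Sigma^\infty_+\Bet\Sigma_n$ commutes with base change. It is therefore not cellular over $S$, and (2) implies (3).
\end{proof}

\appendix
\section{Norms and extended powers}\label{app}

We use the following results of Bachmann and Hoyois.
\begin{enumerate}
\item For a finite \'etale morphism $g\colon Y\to X$ there is a symmetric monoidal functor $g_\otimes\colon\SH(Y)\to\SH(X)$. It preserves sifted colimits and commutes with base change. It sends $\Sigma^\infty_+W$, for $W$ smooth and quasi-projective, to $\Sigma^\infty_+\Res_{Y/X}W$. It sends the Thom spectrum of a vector bundle to that of its Weil restriction \cite[\S\S3--5]{BH}.
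\item The $\infty$-category $\NAlg(\SH(S))$ of normed spectra over smooth $S$-schemes is presentable. Its forgetful functor is conservative and preserves limits and sifted colimits \cite[Proposition 7.6]{BH}.
\item The free normed spectrum is given by \eqref{nsym}, where
\[
D_n(E)=\colim_{Y\xrightarrow{g}X\xrightarrow{f}S}f_\sharp\,g_\otimes(E_Y).
\]
Here $f$ is smooth, $g$ is finite \'etale of degree $n$, and the morphisms of the index category are cartesian squares \cite[Theorem 16.19]{BH}.
\end{enumerate}
In particular, $D_n$ preserves sifted colimits. The following geometric model is standard, compare \cite{BEH}.

\begin{lemma}\label{model}
Let $\pi_m\colon C_n(\A^m)\to S$ be the structure morphism and $g_m\colon Z\to C_n(\A^m)$ the universal cover. Then
\[
D_n(E)\simeq\colim_m\,\pi_{m\sharp}\,g_{m\otimes}(E_Z).
\]
\end{lemma}
\begin{proof}
View $\Bet\Sigma_n$ as the presheaf of groupoids of finite \'etale covers of degree $n$. The assignment $(X,Y)\mapsto f_\sharp g_\otimes(E_Y)$ extends to a colimit preserving functor $\Psi$ on presheaves over $\Bet\Sigma_n$, and $D_n(E)=\Psi(\Bet\Sigma_n)$. For a presheaf $\mathcal W$ over $X$, base change and the projection formula give
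\[
\Psi(\mathcal W)\simeq f_\sharp\bigl(\Sigma^\infty_+\mathcal W\otimes g_\otimes(E_Y)\bigr).
\]
Put $C_\infty=\colim_mC_n(\A^m)$. Its pullback along $X\to\Bet\Sigma_n$ is the presheaf of embeddings of $Y$ in $\A^\infty_X$. This is motivically contractible over $X$ by \cite[\S4, Proposition 2.3]{MV}. Since colimits of presheaves are universal, it follows that $\Psi(C_\infty)\to\Psi(\Bet\Sigma_n)$ is an equivalence.
\end{proof}

\end{document}
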